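\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\PoT}{\mathit{PoT}}
\newcommand{\bw}{\bar w}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Incentive Compatible Many Player Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the social welfare of incentive-compatible cake cutting among $n$ players, each of whom values a subset of the cake uniformly. Maya and Nisan found the best possible competitive ratio for two players. We find it exactly for all sufficiently large $n$: it is $(n+k^2-k+1)/(nk+1)$, where $k(k-1)\le n<k(k+1)$. The upper bound holds for every $n$, and the matching mechanism is randomized. We also show that for every $n\ge3$, unlike for $n=2$, some incentive-compatible mechanism has a better ratio than every envy-free mechanism.
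\end{abstract}

\section{Introduction}

A divisible good has to be shared among players who know their own preferences and cannot be charged money. How much welfare must be given up so that no player gains by lying? Cake cutting with uniform valuations is a basic setting for this question. The cake is $[0,1]$, player $i$ desires a set $A_i$, and his value for a piece $C$ is $|C\cap A_i|/|A_i|$. For this setting Chen, Lai, Parkes and Procaccia \cite{CLPP} gave a mechanism that is incentive-compatible, Pareto-efficient and envy-free. It is a version of the egalitarian rule of Bogomolnaia and Moulin \cite{BM}, and it maximizes the product of the players' values \cite{AY}.

Maya and Nisan \cite{MN} settled the case of two players. No incentive-compatible mechanism, even a randomized or wasteful one, guarantees more than a fraction $(8-4\sqrt3)^{-1}\approx0.93$ of the optimal welfare, and the egalitarian mechanism guarantees this fraction. They called it the \emph{price of truthfulness}, and noted that it equals the best guarantee of envy-free allocations \cite{CKKK}.

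For more players, the best guarantee we know of is again that of the egalitarian mechanism. By results of Bertsimas, Farias and Trichakis \cite{BFT} on maximizing the product of values, it is at least $(2\sqrt n-1)/n$. Cao, Ding and Granot \cite{CDG} made their bound tight for every $n$. Upper bounds that vanish as the market grows are known for additive valuations \cite{HSTZ} and for one-sided matching \cite{FFZ}, but they do not give an exact ratio. For two players with additive valuations see \cite{GC,CGG,Cheung}.

In this paper we determine the exact value. Throughout, $k$ is the integer with $k(k-1)\le n<k(k+1)$, and
\[
R_n=\frac{n+k^2-k+1}{nk+1},\qquad \rho_n=\frac{n+k^2-k}{nk}.
\]

\begin{theorem}\label{thm:main} (Price of Truthfulness for $n$ Players)
\begin{enumerate}
\item For every $n\ge2$, no deterministic or randomized incentive-compatible mechanism guarantees more than a fraction $R_n$ of the optimal welfare.
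\item There is an $n_0$ such that for every $n\ge n_0$, some randomized incentive-compatible mechanism guarantees a fraction $R_n$ of the optimal welfare.
\end{enumerate}
\end{theorem}

The two-player theorem suggests that the egalitarian mechanism should be optimal in general. In fact it fails to be optimal for every larger number of players.

\begin{theorem}\label{thm:ef} (Truthfulness versus Envy-Freeness)
Let $n\ge3$. The egalitarian mechanism has competitive ratio $\rho_n$, and no envy-free mechanism has a higher one. Some randomized incentive-compatible mechanism has a ratio strictly higher than $\rho_n$.
\end{theorem}

The new part of Theorem~\ref{thm:ef} is its last sentence. The first part follows the lines of \cite{BFT,CDG,CKKK}, and we prove it because we need its equality cases.

Two profiles explain the value $R_n$. In the first, $k$ ``small'' players desire disjoint sets of length $1/k$ and the others desire everything. This is the worst case of the egalitarian mechanism, and to improve on it we must give the small players more than $1/n$ each. In the second profile only $k-1$ players are small. Here each of the others could pose as the missing small player, so all of them must receive the increased share. The $k-1$ small players can pay for this, because the second profile has some welfare to spare. The two profiles are in balance exactly at $R_n$.

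Our mechanism carries out this trade on all profiles at once. It withholds a small part of the egalitarian allocation and returns it as bonuses, whose sizes depend only on the reports of the other players. Withholding resources as an incentive tool goes back at least to Cole, Gkatzelis and Goel \cite{CGG}, and Cheung \cite{Cheung} showed that it can raise the welfare guarantee for two additive players.

We note the limits of these results. We do not compute $n_0$. Some threshold is necessary, since the bound $R_n$ is not attained for $n=2,4,5$. Also, our mechanisms are incentive-compatible in expectation and may discard cake, as the upper bound of \cite{MN} allows. For mechanisms that must be deterministic or non-wasteful, we know only that the best ratio for $n\ge3$ lies between $\rho_n$ and $R_n$. These differ by $(1-\rho_n)/(nk+1)$.

Section 2 defines the model and analyzes the egalitarian mechanism. Section 3 describes the profiles that are close to its worst case, and Section 4 constructs the optimal mechanism. Section 5 proves the upper bound. The appendices prove the lemmas of Section 3 and Theorem~\ref{thm:ef}.

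\section{Models}

\subsection{The General Model}

Player $i\in\{1,\dots,n\}$ desires a measurable set $A_i\subseteq[0,1]$ of length $a_i>0$. We ignore null sets. The family $A=(A_1,\dots,A_n)$ is the \emph{profile}, its union is $U$, and $T=|U|$. The \emph{view} of player $i$ is the family $A_{-i}$ of the other $n-1$ sets, and $T_i$ is the length of its union.

\begin{definition}
A \emph{mechanism} maps each profile to measurable \emph{densities} $x_i\colon[0,1]\to[0,1]$ with $\sum_ix_i\le1$. The value of player $i$ is $\frac1{a_i}\int_{A_i}x_i$. The mechanism is \emph{incentive-compatible} if no player can raise his value by reporting another set, whatever the others report.
\end{definition}

Here $x_i(s)$ is the probability that player $i$ gets the point $s$. Any densities can be realized: draw one uniform $\xi\in[0,1]$, and give $s$ to $i$ if $\sum_{l<i}x_l(s)\le\xi<\sum_{l\le i}x_l(s)$. Deterministic mechanisms are those with densities in $\{0,1\}$. A mechanism is \emph{envy-free} if $\int_{A_i}x_i\ge\int_{A_i}x_l$ for all $i,l$.

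\subsection{The Price of Truthfulness}

\begin{definition}
The \emph{social welfare} $\SW$ is the sum of the values, and $\OPT$ is its maximum over all allocations. The \emph{competitive ratio} of a mechanism is the infimum of $\SW/\OPT$ over all profiles. The \emph{price of truthfulness} $\PoT_n$ is the supremum of the ratios of incentive-compatible mechanisms.
\end{definition}

For an integer $1\le j\le n$ put
\[
\Gamma_j=\frac{n(n+j^2-j+1)}{nj+1},\qquad
D_j=j\Gamma_j-(n+j^2-j)=\frac{(n-j)(j-1)}{nj+1}\in[0,1].
\]
The difference $\Gamma_{j+1}-\Gamma_j$ has the sign of $n(j^2+j-n-1)+2j$. It is therefore positive if $j(j+1)>n$ and at most zero otherwise, so $\min_j\Gamma_j=\Gamma_k=nR_n$. Moreover,
\begin{equation}\label{eq:gamma}
2\sqrt n-1\le\Gamma_k\le 2\sqrt n-1+2/k .
\end{equation}
The first inequality follows from $D_k\ge0$, and the second from $\Gamma_k\le(n+k^2-k+1)/k$ and $|k-\sqrt n|\le1$.

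\subsection{The Egalitarian Mechanism}

The \emph{egalitarian mechanism} partitions $U$ into pieces $P_i\subseteq A_i$ whose lengths $\ell_i$ minimize $\sum_i\ell_i^2$. The minimum exists because the attainable lengths form a compact polytope. Ties are broken by any fixed rule. By minimality,
\begin{equation}\label{eq:level}
|A_i\cap P_l|>0\ \Longrightarrow\ \ell_l\le\ell_i .
\end{equation}
So the mechanism is envy-free, and $a_i\le n\ell_i$. Also, if $G$ is the set of all players whose length is at most some given number, then $\bigcup_GA_i=\bigcup_GP_i$.

\begin{lemma}[\cite{CLPP}]\label{lem:ic}
The egalitarian mechanism is incentive-compatible.
\end{lemma}

\begin{proof}
We include a proof that covers all measurable sets. Let primes denote the outcome after $i$ changes his report, and suppose $|P_i'\cap A_i|>\ell_i$. Let $H=\{l\ne i:\ell_l'<\min(\ell_l,\ell_i)\}$. If $l\in H$ and $|P_l\cap P'_h|>0$, then \eqref{eq:level} gives $\ell_h'\le\ell_l'<\ell_i'$. Hence $h\neq i$, and \eqref{eq:level} gives $\ell_l\le\ell_h$, so $h\in H$. Thus $\bigcup_HP_l\subseteq\bigcup_HP_l'$, which forces $H=\emptyset$. Now the players of $G=\{l:\ell_l\le\ell_i\}$ receive more than $\sum_G\ell_l$ from $\bigcup_GA_l=\bigcup_GP_l$, a contradiction. \qed
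\end{proof}

Let $y_i=n\ell_i/a_i\in[1,n]$ and $S=\sum_iy_i$, so the egalitarian welfare is $S/n$. Fix a welfare-maximizing partition of $U$ into pieces $O_i\subseteq A_i$, and let $v_i=|O_i|/a_i$. Give the points of $P_l$ the price density $1/(n\ell_l)$, and let $z_i$ be the price of $O_i$. By \eqref{eq:level},
\[
\textstyle\sum_iz_i=1,\qquad z_i\ge v_i/y_i,\qquad \sum_iv_i=\OPT .
\]
The bound of \cite{BFT} can now be written as an identity with nonnegative terms:
\begin{equation}\label{eq:phi}
\begin{split}
\Phi&:=S-(2\sqrt n-1)\OPT\\
&=\sum_i\Big[(1-v_i)(y_i-1)+v_i\frac{(y_i-\sqrt n)^2}{y_i}+n\Big(z_i-\frac{v_i}{y_i}\Big)\Big].
\end{split}
\end{equation}
A player with $y_i\ge4\sqrt n$ contributes at least $y_i/2\ge2\sqrt n$ to $\Phi$, and every other player has $v_i\le4\sqrt n\,z_i$. Hence
\begin{equation}\label{eq:crude}
y_i\le4\sqrt n+2\Phi,\qquad \OPT\le4\sqrt n+\frac{\Phi}{2\sqrt n},\qquad S\le8n+2\Phi .
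\end{equation}

\section{Profiles Close to the Worst Case}

In Sections 3 and 4 and in Appendix A, $n$ is sufficiently large and all estimates are uniform over profiles. A term $o(Q)$ is bounded in absolute value by $Q$ times a function of $n$ that tends to zero. In particular, it vanishes when $Q=0$.

Consider a profile or a view, and let $T$ be the length of its own union. Take integers $j,m$ with $|j-\sqrt n|\le n^{1/3}$ and $j-3\le m\le j$. Call the $m$ shortest sets \emph{small}, let $K$ index them, and call the others \emph{large}. Define
\begin{gather*}
t_l=\frac{ja_l}{T}-1\quad(l\in K),\qquad \tau=-\sum_{l\in K}t_l,\qquad
\Delta=\sum_{l\notin K}\Big(\frac T{a_l}-1\Big),\\
\omega=\frac1T\Big(\sum_{l\in K}a_l-\Big|\bigcup_{l\in K}A_l\Big|\Big),\qquad
Q=\Delta+j\Big(\tau^2+\sum_{l\in K}t_l^2\Big)+n\omega .
\end{gather*}
Thus $Q=0$ means that $m$ sets are disjoint and have length $T/j$, while all the others equal the union. We put $t_l=0$ for large $l$.

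\begin{definition}
The family has \emph{shape} $(j,m)$ if $Q\le\log n$.
\end{definition}

In this case $\tau$ and all $t_l$ are $o(1)$. The small sets are exactly those shorter than $Tn^{-1/4}$, and their total length is $(m+o(1))T/j$. This determines $m$ and $j$, so a family has at most one shape. We write $\tau_i,Q_i$ for the quantities of the view $A_{-i}$, and $\tau,Q,t_l$ for those of the profile.

The first two lemmas pass between a profile and its views.

\begin{lemma}\label{lem:down}
Let the profile have shape $(j,m)$ with $m\ge j-2$ and $Q=O(1)$. Then:
\begin{enumerate}
\item[(a)] $\ell_i\ge T/(n+2Q)$ and $T_i=(1-O(Q/n))T$ for all $i$.
\item[(b)] The view $A_{-i}$ has shape $(j,m-1)$ if $i$ is small and $(j,m)$ if $i$ is large, and $\tau_i=\tau+t_i+O(Q/\sqrt n)$.
\item[(c)] $Q_i\le3Q$ for all $i$, and $Q_i\ge Q/4$ for all but at most $10$ players.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:up}
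Suppose that three views each have a shape $(j,m)$ with $m\ge j-2$ and $Q_i=O(1)$, where the shapes may differ. Then the profile has a shape $(j,m)$ with $m\ge j-2$ and $Q=O(1)$.
\end{lemma}

The third lemma says that a profile on which the egalitarian mechanism does badly has a shape. It also says that the mechanism's welfare improves at least linearly with $Q$.

\begin{lemma}\label{lem:stab}
There is an absolute constant $C\ge1$ such that every profile with $\Phi\le40$ has a shape $(j,j)$, and $E:=S-\Gamma_j\OPT+D_j$ satisfies
\[
E\le41,\qquad Q+\sqrt n\,|\tau|\le CE .
\]
\end{lemma}

The three lemmas are proved in Appendix A.

\section{The Optimal Mechanism}

This section proves part 2 of Theorem~\ref{thm:main}.

\subsection{Definition and Incentive Compatibility}

For each $j$ with $|j-\sqrt n|\le n^{1/3}$ define
\begin{gather*}
\delta=\frac{n-j}{j(nj+1)},\qquad \lambda=\frac{j\delta}{n-j},\qquad p=\frac{(n-j+1)\delta}{j-1},\\
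b_2=\frac{j(1-p)-\Gamma_j/j}{(j-1)(j-2)},\qquad b_1=\frac{(j-2)b_2}{n-j+1},\qquad b_0=\frac{(j-1)b_1}{n-j}.
\end{gather*}
Up to factors $1+o(1)$, both $p$ and $b_2$ equal $n^{-1/2}$, both $\delta$ and $b_1$ equal $n^{-1}$, both $\lambda$ and $b_0$ equal $n^{-3/2}$, and $\Gamma_j$ equals $2\sqrt n$. We will use two identities:
\begin{align}
j^2\delta-(n-j)\lambda&=D_j,\label{eq:id1}\\
j(j-1)(1-p)+(n-j+1)(1+\delta)&=\Gamma_j\,(j-1+1/j).\label{eq:id2}
\end{align}
The first is immediate. In the second, both sides multiplied by $j(nj+1)$ equal $nh(n+h)$, where $h=j^2-j+1$.

Put $\eps=1/(8C)$, $\eps'=\eps/400$ and $\bw=1-1/n$. The \emph{weight} of player $i$ is determined by the shape of his view:
\[
w_i=\begin{cases}
\max\{\bw,\ 1-\lambda-b_0\tau_i-\eps Q_i/n\}&\text{for shape }(j,j),\\
\max\{\bw,\ 1+\delta+b_1\tau_i-\eps Q_i/n\}&\text{for shape }(j,j-1),\\
\min\{\bw,\ 1-p-b_2\tau_i+\eps' Q_i/\sqrt n\}&\text{for shape }(j,j-2),\\
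\bw&\text{otherwise.}
\end{cases}
\]
In the first three cases, let $\hat w_i$ be the second entry in the braces without its $Q_i$ term. We always have $1-2/\sqrt n\le w_i\le1+2/n$. If $w_i>\bw$ then $Q_i\le3/\eps$, and if $w_i<\bw$ then $Q_i\le2/\eps'$.

Put
\[
d=n^{-5/4},\qquad q_i=(w_i-\bw)^+\,T_i/n,\qquad \mu_i=\min\{q_i,\,da_i\}.
\]
The mechanism gives player $i$ the density
\[
x_i=\min\{w_i,\bw\}\,\one_{P_i}+\beta_i .
\]
Here the \emph{bonus} $\beta_i$ vanishes outside $A_i$ and satisfies $0\le\beta_i\le d$ and $\int\beta_i=\mu_i$. Lemma~\ref{lem:feas} below shows how to place the bonuses.

\begin{lemma}
The mechanism is incentive-compatible.
\end{lemma}

\begin{proof}
The numbers $w_i$ and $q_i$ do not depend on the report of $i$. By Lemma~\ref{lem:ic}, the truthful report maximizes his value for the first summand of $x_i$. Under any report, the integral of the bonus over his true set $A_i$ is at most $\min\{q_i,da_i\}$, and the truthful report attains this. \qed
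\end{proof}

\subsection{Feasibility}

\begin{lemma}\label{lem:feas}
On every profile the bonuses can be chosen so that $\sum_ix_i\le1$.
\end{lemma}

\begin{proof}
The capacity left for bonuses on $U$ is $c=1-\sum_i\min\{w_i,\bw\}\one_{P_i}$, and $1/n\le c\le2/\sqrt n$. If at most $n^{1/4}$ players have $w_i>\bw$, spread each bonus evenly over $A_i$. The total bonus density is then at most $n^{1/4}d=1/n$.

Otherwise Lemma~\ref{lem:up} gives the profile a shape $(j,m)$ with $Q=O(1)$. By Lemma~\ref{lem:down}(b), $m$ is $j$ or $j-1$. More than $10$ players have $Q_i\le3/\eps$, so $Q\le12/\eps$ by Lemma~\ref{lem:down}(c).

We first bound the total weight. Since $\sum_K(\tau+t_l)=(m-1)\tau$, up to an error $o(Q)$ the sum $\sum_i\hat w_i$ equals
\begin{align*}
&j(1+\delta)+(j-1)b_1\tau+(n-j)(1-\lambda-b_0\tau)&&\text{if }m=j,\\
&(j-1)(1-p)-(j-2)b_2\tau+(n-j+1)(1+\delta+b_1\tau)&&\text{if }m=j-1 .
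\end{align*}
By the choice of the parameters, both expressions equal $n$. Every large player has $\hat w_i-\bw\ge(1-o(1))/n$, and so $w_i\le\hat w_i$. For all but $10$ of them $\eps Q_i\ge\eps Q/4$. As $\eps Q\le12$, those players have $w_i\le\hat w_i-\eps Q/(13n)$. Every small player has $w_i\le\hat w_i+3\eps'Q/\sqrt n$. Therefore
\[
\sum_iw_i\le n-\eps Q/14+4\eps'Q+o(Q)\le n-\eps Q/20 .
\]
Now $\int_Uc=T/n+\sum_i(\bw-w_i)^+\ell_i$, and $\sum_i(\bw-w_i)^+=O(1)$. Lemma~\ref{lem:down}(a) gives
\begin{equation}\label{eq:margin}
\int_Uc-\sum_i\mu_i\ \ge\ \frac Tn\Big(n-\sum_iw_i-o(Q)\Big)\ \ge\ \frac{\eps QT}{21n}.
\end{equation}

We next place the bonuses, using $\mu_i\le3T/n^2$. Spread the bonus of each small player evenly over the part of his set that no other small player desires. This part has length at least $a_i-\omega T\ge T/(2j)$, so the density is $O(n^{-3/2})$. This is below both $d$ and $1/(2n)$.

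Let $c'\ge1/(2n)$ be the remaining capacity, and put $Z=\int_Uc'$ and $Z_i=\int_{A_i}c'$. Give each large player $\beta_i=(\mu_i/Z_i)\,c'\,\one_{A_i}$. Since $Z_i\ge T/(2n(1+Q))$, we have $\mu_i/Z_i=O(1/n)$, and so $\beta_i=O(n^{-3/2})\le d$. It remains to check that $\sum_{i\notin K}\mu_i/Z_i\le1$. We have $Z-Z_i\le2(T-a_i)/\sqrt n$ and $\sum_{i\notin K}(T-a_i)\le QT$. Hence, by \eqref{eq:margin},
\[
Z\sum_{i\notin K}\frac{\mu_i}{Z_i}
=\sum_{i\notin K}\mu_i+\sum_{i\notin K}\frac{\mu_i}{Z_i}(Z-Z_i)
\le\sum_{i\notin K}\mu_i+O\Big(\frac{QT}{n^{3/2}}\Big)\le Z .
\]
\qed
\end{proof}

\subsection{Social Welfare}

\begin{lemma}
On every profile, $n\,\SW\ge\Gamma_k\OPT$.
\end{lemma}

\begin{proof}
As $\Gamma_j\ge\Gamma_k$, it is enough to prove the inequality with any $\Gamma_j$. Write $Y_i=T/a_i$. Whenever Lemma~\ref{lem:down} applies, we have $a_i\ge T/(2j)$, so $\mu_i=q_i$ and
\begin{equation}\label{eq:sw}
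n\,\SW=\sum_i\Big[\min\{w_i,\bw\}\,y_i+(w_i-\bw)^+\frac{T_i}{a_i}\Big].
\end{equation}
In that situation $\sum_iY_i=(2+o(1))n$, and $Y_l=j/(1+t_l)\ge j(1-t_l)$ for small $l$.

\medskip\noindent\emph{Case 1: at most two players have $w_i<\bw$.}
Ignoring the bonuses and using \eqref{eq:crude},
\[
n\,\SW\ge S-\frac Sn-\frac4{\sqrt n}(4\sqrt n+2\Phi)\ge S-24-o(\Phi).
\]
By \eqref{eq:gamma} and \eqref{eq:crude}, $\Gamma_k\OPT\le S-\Phi+9+o(\Phi)$. This proves the claim if $\Phi>40$.

If $\Phi\le40$, Lemma~\ref{lem:stab} gives a shape $(j,j)$ with $Q+\sqrt n|\tau|\le CE=O(1)$. By Lemma~\ref{lem:down}(b), all weights are then at least $\bw$. Since $\sum_i\ell_i=T$, Lemma~\ref{lem:down}(a) gives $\sum_i(n\ell_i-T)^+\le2QT$, and hence $S\le\sum_iY_i+4jQ$. So \eqref{eq:sw} and $w_i\ge\hat w_i-3\eps Q/n$ yield
\[
n\,\SW\ge S+\sum_i(w_i-1)Y_i-o(Q)\ge S+\sum_i(\hat w_i-1)Y_i-7\eps Q .
\]
For the small players, $\delta\sum_KY_l\ge\delta j(j+\tau)=j^2\delta-o(E)$. Also $Y_l=j+O(j|t_l|)$ and $\sum_Kt_l=-\tau$, so
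\[
b_1\sum_K\tau_lY_l=b_1\cdot O\Big(n|\tau|+j\sum_Kt_l^2+\sqrt n\,Q\Big)=o(E).
\]
For the large players,
\[
\sum_{i\notin K}(\lambda+b_0\tau_i)Y_i=\big(\lambda+O(E/n^2)\big)(n-j+\Delta)=(n-j)\lambda+o(E).
\]
By \eqref{eq:id1}, $\sum_i(\hat w_i-1)Y_i\ge D_j-o(E)$. Therefore
\[
n\,\SW-\Gamma_j\OPT\ge E-7\eps CE-o(E)\ge0 .
\]

\medskip\noindent\emph{Case 2: at least three players have $w_i<\bw$.}
By Lemmas~\ref{lem:up} and~\ref{lem:down}(b), the profile has a shape $(j,m)$ with $Q=O(1)$, and $m$ is $j-2$ or $j-1$. From \eqref{eq:sw} and Lemma~\ref{lem:down}(a),
\[
n\,\SW\ge\sum_iw_iY_i-O(Q).
\]
Put $\theta=(1+\Delta)/T$. Then $1/a_i\le\theta$ for large players and $1/a_l\ge\theta$ for small ones. So the value density of any player is at most $\theta+\sum_K(1/a_l-\theta)\one_{A_l}$. Integrating over $U$,
\[
\OPT\le m+\frac{(1+\Delta)(j-m+\tau)}{j}=m+\frac{j-m+\tau}{j}+O\Big(\frac Q{\sqrt n}\Big).
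\]

Suppose $m=j-2$. The small players have weight $\bw$, and the large players have weight at least $1-(1+o(1))/\sqrt n$. Hence
\begin{align*}
n\,\SW&\ge n+j^2-3j-\sqrt n-o(\sqrt n),\\
\Gamma_j\OPT&\le n+j^2-j-2\Gamma_j+O(1).
\end{align*}
The first bound exceeds the second by $(1+o(1))\sqrt n$.

Suppose $m=j-1$. A large player has $w_i\ge1+\delta+b_1\tau-O(Q/n)$ and $Y_i\ge1$. A small player has $\bw-\hat w_l\ge1/(2\sqrt n)$, and so
\[
w_l\ge\hat w_l+\min\{\eps'Q_l,\,1/2\}/\sqrt n .
\]
By Lemma~\ref{lem:down}(c) and $Q=O(1)$, the last terms contribute at least $c_0\sqrt n\,Q$ to $\sum_Kw_lY_l$, for a constant $c_0>0$. Furthermore,
\begin{align*}
\sum_K\hat w_lY_l&\ge j\sum_K(1-p-b_2\tau-b_2t_l)(1-t_l)-O(Q)\\
&\ge j(j-1)(1-p)+j\big(1-p-(j-2)b_2\big)\tau-O(Q).
\end{align*}
Altogether,
\begin{align*}
n\,\SW-\Gamma_j\OPT\ge{}&\big[j(j-1)(1-p)+(n-j+1)(1+\delta)-\Gamma_j(j-1+1/j)\big]\\
&+\big[j(1-p)-j(j-2)b_2+(n-j+1)b_1-\Gamma_j/j\big]\tau\\
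&+c_0\sqrt n\,Q-O(Q).
\end{align*}
The first bracket is zero by \eqref{eq:id2}, and the second is zero by the definitions of $b_1$ and $b_2$. The last line is nonnegative. \qed
\end{proof}

Since $\Gamma_k=nR_n$, this proves part 2 of Theorem~\ref{thm:main}.

\section{The Price of Truthfulness}

We now prove the upper bound. As in \cite{MN}, we use the fact that a player who desires the whole cake can pose as one who desires less. Averaging over the names of the players is a standard device \cite{GC,FFZ}.

\begin{proof}[of Theorem~\ref{thm:main}, part 1]
Consider an incentive-compatible mechanism with competitive ratio $\eta$. Cut the cake into intervals $X_1,\dots,X_k$ of equal length. Choose distinct players $i_1,\dots,i_k$ and an index $r\in\{1,\dots,k\}$ uniformly at random. In the profile $A$, player $i_h$ desires $X_h$ for each $h$, and the others desire the whole cake. The profile $A'$ is the same, except that $i_r$ also desires the whole cake.

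Let $u$ be the expected length of desired cake that $i_r$ gets in $A$. Let $u'$ be the expected total length of desired cake that the players $i_h$, $h\ne r$, get in $A'$. Given $A'$, player $i_r$ is uniformly distributed among the $n-k+1$ players who desire everything. He could report $X_r$, so in expectation he gets at least $u$. Hence
\begin{equation}\label{eq:ub}
(n-k+1)u+u'\le1 .
\end{equation}
The optimal welfare is $k$ in $A$ and $k-1+1/k$ in $A'$. A unit of length is worth $k$ to a player who desires an interval $X_h$, and $1$ to any other player. Thus
\[
\eta k\le1+k(k-1)u,\qquad \eta(k-1+1/k)\le1+(k-1)u' .
\]
Multiply the first inequality by $(n-k+1)/k$, add the second, and apply \eqref{eq:ub}. This gives $\eta(n+1/k)\le(n-k+1)/k+k$, that is, $\eta\le R_n$. \qed
\end{proof}

Together with Section 4, this shows that $\PoT_n=R_n$ for all $n\ge n_0$.

\begin{remark}
For $n=2$ we have $R_2=1$, which is not attained \cite{MN}. For $n=4,5$ we have $k=2$, and the inequalities above give $u'\le1-(n-1)(\eta-1/2)$. Let the player who desires half of the cake in $A'$ desire instead a subset of that half of length $4/9$. By incentive compatibility he gets at most $u'$ in expectation, so $14\eta/9\le1+5u'/4$. Consequently
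\[
\PoT_4\le\tfrac{297}{382}<\tfrac79=R_4,\qquad \PoT_5\le\tfrac{171}{236}<\tfrac8{11}=R_5 .
\]
For three players our results give $5/6<\PoT_3\le6/7$.
\end{remark}

\appendix

\section{Profiles Close to the Worst Case}

Let $e_i=T-T_i$ be the length of cake desired only by player $i$. Let $L=\min_i\ell_i$, let $G=\{i:\ell_i=L\}$, and let $g=|G|$. By \eqref{eq:level}, the set $X=\bigcup_GA_i=\bigcup_GP_i$ has length $gL$.

\begin{proof}[of Lemma~\ref{lem:down}]
(a) If $G$ contains only small players, then $|X|\ge\sum_Ga_l-\omega T\ge gT/(2j)$, and so $L\ge T/n$. Otherwise let $G$ contain $b\ge1$ large players. Their sets lie in $X$, so $b(T/|X|-1)\le Q$. Thus $T/L\le g(1+Q/b)$, where $g\le b+j$. This is at most $n+2Q$ if $b\ge j$, and at most $2j(1+Q)\le n$ if $b<j$.

Put $h_i=\sum_{l\notin K,\,l\ne i}e_i/a_l$. Since $\sum_{i\ne l}e_i\le T-a_l$, we have $\sum_ih_i\le\Delta$. Since $h_i\ge(n-j-1)e_i/T$, we get $e_i=O(QT/n)$.

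(b) and (c). In the view $A_{-i}$, take the small sets to be those of $K\setminus\{i\}$, which are its shortest sets. Replacing $T$ by $T_i$ changes each $t_l$ by $O(Q/n)$. This gives the formula for $\tau_i$.

For large $i$, let $\Delta_i=T/a_i-1$ and $\omega_i=0$. For small $i$, let $\Delta_i=0$, and let $\omega_iT$ be the length of the part of $A_i$ that other small players desire. Then $\sum_i\omega_i\le2\omega$. Using $\sum_K|t_l|\le\sqrt Q$, we obtain
\[
Q_i=(\Delta-\Delta_i-h_i)+j\Big((\tau+t_i)^2-t_i^2+\sum_Kt_l^2\Big)+n(\omega-\omega_i)+o(Q).
\]
As $(\tau+t_i)^2\le2\tau^2+2t_i^2$, we have $Q_i\le3Q$, so the view has the stated shape. As $(\tau+t_i)^2\ge\tau^2/2-t_i^2$, we have $Q_i\ge Q/2-f_i-o(Q)$, where $f_i=\Delta_i+h_i+2jt_i^2+n\omega_i$. Since $\sum_if_i\le2Q$, at most $10$ players have $f_i>Q/5$. All the others have $Q_i\ge Q/4$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:up}]
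Let $i,i'$ be any two of the three players. The cake desired only by $i$ lies in the union of $A_{-i'}$, and at least $n/2$ large sets of that view miss it. So $e_i=O(T/n)$, and all three unions have length $(1-O(1/n))T$. Hence a set is small in one of the three views that contain it exactly when it is shorter than $Tn^{-1/4}$. Let $K$ index these sets. Then $|K|\ge j-2$.

Suppose that the two views have first parameters $j$ and $j'$, and that they share $b=(1+o(1))\sqrt n$ small sets. The total length of the shared small sets is both $(b+o(1))T/j$ and $(b+o(1))T/j'$. Therefore $j=j'$.

Every set belongs to $A_{-i}$ or to $A_{-i'}$, and passing to the normalization $T$ changes ratios by a factor $1+O(1/n)$. So $\Delta=O(1)$ and $j\sum_Kt_l^2=O(1)$. Also $\tau=\tau_i-t_i+O(1/\sqrt n)$, so $j\tau^2=O(1)$.

The quantity $\omega T$ is the integral of $(c-1)^+$, where $c$ counts the small sets that contain a point. If $c=2$, one of the three views contains both sets. If $c\ge3$, every view has integrand at least $c-2\ge(c-1)/2$. So $\omega T$ is at most the sum of the three corresponding integrals, and $n\omega=O(1)$. Finally, $(|K|-\tau)/j\le1+\omega$ gives $|K|\le j$. \qed
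\end{proof}

\begin{proof}[of Lemma~\ref{lem:stab}]
Let $K=\{i:v_i\ge1/2\}$ and $j=|K|$. By \eqref{eq:phi}, $y_i=\sqrt n+O(n^{1/4})$ for $i\in K$, and $y_i=O(1)$ otherwise. Using \eqref{eq:phi} again,
\[
\sum_K(1-v_i)=O(n^{-1/2}),\quad \sum_{i\notin K}v_i=O(1/n),\quad \sum_i(z_i-v_i/y_i)=O(1/n).
\]
Hence $\sum_K1/y_i=1+O(1/n)$, and $j=\sqrt n+O(n^{1/4})$. By \eqref{eq:gamma}, $E\le\Phi+D_j\le41$. Expanding the definition of $E$ gives
\begin{align*}
E={}&\sum_{i\in K}\Big[\frac{(y_i-j)^2}{y_i}+(1-v_i)\Big(\Gamma_j-\frac{j^2}{y_i}\Big)\Big]\\
&+\sum_{i\notin K}\Big[y_i-1+v_i\Big(\frac{j^2}{y_i}-\Gamma_j\Big)\Big]+j^2\sum_i\Big(z_i-\frac{v_i}{y_i}\Big).
\end{align*}
The coefficient of $1-v_i$ is $(1+o(1))\sqrt n$, and that of $v_i$ is $\Omega(n)$. So all terms are nonnegative, and
\begin{equation}\label{eq:fine}
\begin{gathered}
\sum_K(y_i-j)^2=O(E\sqrt n),\qquad \sum_K(1-v_i)=O(E/\sqrt n),\\
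\sum_{i\notin K}(y_i-1)\le E,\qquad \sum_{i\notin K}v_i=O(E/n),\qquad z_i-\frac{v_i}{y_i}=O(E/n).
\end{gathered}
\end{equation}

To turn these into statements about the sets, we show that the lengths $\ell_i$ are almost equal. For $i\in K$ we have $|O_i|=v_in\ell_i/y_i\ge\sqrt n\,\ell_i/3$. The pieces $O_i$, $i\in G$, fit inside $X$, so at most $g/2$ members of $G$ lie in $K$. Each of the other members has $a_i\le gL$, and so $y_i\ge n/g$. Thus $E\ge(n-g)/2$. In other words, at most $2E$ players lie outside $G$, and $|U\setminus X|\le2E\max_i\ell_i$.

Suppose that $i\in K\setminus G$ and $|U\setminus X|=O(\ell_i)$. Then $|O_i\cap X|\ge\sqrt n\,\ell_i/4$. The price density on $X$ is $1/(nL)$, so
\[
z_i-\frac{v_i}{y_i}\ge|O_i\cap X|\Big(\frac1{nL}-\frac1{n\ell_i}\Big)\ge\frac{\ell_i/L-1}{4\sqrt n}.
\]
By \eqref{eq:fine}, it follows that
\begin{equation}\label{eq:high}
\ell_i=(1+O(E/\sqrt n))L .
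\end{equation}
Let $h$ maximize $\ell_h$. If $h\in K$, then either $h\in G$ or \eqref{eq:high} applies to $h$. If $h\notin K$, then $n\ell_h=y_ha_h=O(T)=O(nL+\ell_h)$. In both cases $\ell_h=O(L)$. Hence \eqref{eq:high} holds for all $i\in K\setminus G$, and $T=(1+O(E/n))nL$.

For $i\notin K$ we now have $T/a_i\le(1+O(E/n))y_i$, so $\Delta=O(E)$. For $i\in K$ we have $1+t_i=(j/y_i)(n\ell_i/T)$. So $t_i=j/y_i-1+O(E/n)$, with a further error $O(E/\sqrt n)$ for at most $2E$ players. By \eqref{eq:fine}, $j\sum_Kt_i^2=O(E)$. In particular, $K$ indexes the $j$ shortest sets. Finally,
\begin{gather*}
\omega T\le\sum_K(a_i-|O_i|)=O(ET/n),\\
\frac{\tau T}{j}=T-\sum_Ka_i=\sum_{i\notin K}|O_i|-\sum_K(a_i-|O_i|)=O(ET/n).
\end{gather*}
Therefore $Q+\sqrt n|\tau|=O(E)$. \qed
\end{proof}

\section{Truthfulness versus Envy-Freeness}

We prove Theorem~\ref{thm:ef}. Here $n\ge3$ is fixed, and implied constants may depend on it. Put
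\[
\gamma=n\rho_n=\min_{j\ge1}\,(n/j+j-1).
\]
Call the minimizers $j$ \emph{critical}. They are the integers with $j(j-1)\le n\le j(j+1)$, and they satisfy $2\le j\le(n+1)/2$ and $j<\gamma<n$.

Suppose that $k$ players desire disjoint sets of length $1/k$ and the others desire everything. Under envy-freeness the $k$ players together get at most $k/n$ of desired cake. The welfare is then at most $1+k(k-1)/n=k\rho_n$, while $\OPT=k$. So no envy-free mechanism has a ratio above $\rho_n$. The next lemma shows that the egalitarian mechanism attains this ratio.

\begin{lemma}\label{lem:eq}
If $y_i\ge1$, $0\le v_i\le1$ and $\sum_iv_i/y_i\le1$, then $\sum_iy_i\ge\gamma\sum_iv_i$. Equality requires that, for some critical $j$, exactly $j$ of the pairs $(y_i,v_i)$ are $(j,1)$ and the others are $(1,0)$.
\end{lemma}

\begin{proof}
Order the players so that $y_1\ge\dots\ge y_n$. If $\gamma y_n\ge n^2$, then $\sum_iy_i>\gamma n$. Otherwise let $j<n$ be the largest index with $\gamma y_j\ge j^2$, and put $\nu=\max\{j^2,\gamma y_{j+1}\}<(j+1)^2$. Since $\gamma y_j\ge\nu\ge\gamma y_{j+1}$,
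\begin{align*}
\sum_i(y_i-\gamma v_i)&\ge\sum_i\big(y_i+v_i(\nu/y_i-\gamma)\big)-\nu\\
&\ge\sum_{i\le j}(y_i+\nu/y_i-\gamma)+\sum_{i>j}y_i-\nu\\
&\ge j(2\sqrt\nu-\gamma)+y_{j+1}+n-j-1-\nu .
\end{align*}
If $\nu=j^2$, the last line is $(n+j^2-j-j\gamma)+(y_{j+1}-1)\ge0$. Equality throughout forces $j$ to be critical, $y_i=j$ and $v_i=1$ for $i\le j$, and $y_i=1$ for $i>j$. The constraint then gives $v_i=0$ for $i>j$.

Otherwise $\nu=\gamma y_{j+1}>j^2$ and $\nu\ge\gamma$. The last line is then
\[
\varphi(\nu)=j(2\sqrt\nu-\gamma)+\nu/\gamma+n-j-1-\nu,
\]
a strictly concave function of $\nu$. From $n\ge(j+1)(\gamma-j)$ we get
\[
\varphi((j+1)^2)\ge(\gamma-j-1)^2/\gamma\ge0,\qquad \varphi(\gamma)\ge j(2\sqrt\gamma-j-2).
\]
If $j^2<\gamma$, then $\varphi(\gamma)>0$, where for $j=1$ we use $\gamma\ge2\sqrt3-1>9/4$. If $j^2\ge\gamma$, then $\varphi(j^2)\ge j^2/\gamma-1\ge0$. In both cases concavity gives $\varphi(\nu)>0$. \qed
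\end{proof}

Let $\zeta>0$ be small. For a critical $j$ and $m\in\{j-1,j\}$, call a view \emph{$(j,m)$-regular} if the following holds, where $T'$ is the length of its union. There are $m$ ``small'' sets, with lengths within $\zeta T'$ of $T'/j$ and pairwise intersections of length at most $\zeta T'$. All the other sets are ``large'', with length at least $(1-\zeta)T'$.

Consider a profile on which the egalitarian ratio is very close to $\rho_n$. By compactness, $(y,v)$ is close to an equality point of Lemma~\ref{lem:eq}. With $G$ and $L$ as in Appendix A, the pieces $O_i$, $i\in G$, have average length at most $L$. A member of $G$ with $(y_i,v_i)$ close to $(j,1)$ has $|O_i|$ close to $nL/j>L$. So some member of $G$ has $y_i$ close to $1$, and $y_i\ge n/g$ forces $g=n$. Thus $y_i=T/a_i$ for all $i$. The $j$ short sets are nearly disjoint because their $v_i$ are close to $1$. Hence, if the ratio is close enough to $\rho_n$, then $j$ players have $(j,j-1)$-regular views, the others have $(j,j)$-regular views, and $\OPT\le j+\zeta$.

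We build an auxiliary mechanism for these profiles. Put
\[
\theta=\frac1{n-j+1},\qquad \theta'=\frac{1-j\theta}{n-j},
\]
so that $j\theta\le1$ and $0\le\theta'\le1/n$. Fix $\kappa<1$ such that $(\kappa j-1)\theta>(j-1)/n$ for every critical $j$.
\begin{itemize}
\item A player with a $(j,j)$-regular view gets density $\theta'$ on his set.
\item A player with a $(j,j-1)$-regular view gets the better, for his report, of two options: (a) density $\theta$ on his set; (b) density $\kappa j\theta$ on the part of his set outside the small sets of the view.
\item All other players get nothing.
\end{itemize}
This is incentive-compatible, since a player's options depend only on his view. On the profiles just described, the welfare is at least $1+j(\kappa j-1)\theta-O(\zeta)$. For small $\zeta$ this exceeds $\rho_n\OPT$ by a positive constant.

We check feasibility for small $\zeta$. Call a player \emph{active} if his view is regular. With at most one active player there is nothing to check, so assume that there are at least two.

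Let $n\ge4$. Deleting one set from a regular view shrinks its union by only an $O(\zeta)$ fraction. So all regular views have nearly the same union, and they agree on which sets are small. They also agree on $j$: two such views either share a small set or both have $j=2$. The profile has $j-1$, $j$ or $j+1$ small sets.
\begin{itemize}
\item With $j-1$ small sets, only large players are active. The set of each nearly contains the small sets, so he chooses (a), as $\kappa<1$. The total density is at most $(n-j+1)\theta=1$.
\item With $j+1$ small sets, every active player gets density $\theta'\le1/n$.
\item With $j$ small sets, active large players get density $\theta'$, and no other small player desires a point that a small player gets under (b). If some large player is active, the small sets are nearly disjoint. Then all active small players choose (b), as $\kappa j>1$, and the total is at most $j\theta+(n-j)\theta'=1$. If no large player is active, the total is at most $j\theta\le1$.
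\end{itemize}

Let $n=3$, so that $j=2$, $\theta=1/2$ and $\theta'=0$. Suppose that $i$ gets a point under (b) and that $i'$ also has positive density there. Then the third player $l$ is the small one in the view of $i$, and the pair $A_i,A_l$ is $(2,1)$-regular. So at most a fraction $1/2+O(\zeta)$ of $A_i$ lies outside $A_l$, and $i$ prefers (a), a contradiction. Also, the three players cannot all use (a), since three lengths cannot be pairwise in ratio close to $2$. So the mechanism is feasible.

Finally, run the auxiliary mechanism with a small fixed probability, and the egalitarian mechanism otherwise. The mixture is incentive-compatible. On the profiles described above, its ratio exceeds $\rho_n$ by a positive constant. On all other profiles the egalitarian ratio is bounded away from $\rho_n$, so the same holds there once the probability is small enough. This proves Theorem~\ref{thm:ef}. \qed

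\end{document}
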